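\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\CP}{\mathbb{C}P^1}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of Kalvin's Formula for Determinants of Laplacians in Pullbacks of Conical Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We give a short proof of Kalvin's formula for the determinant of the Friedrichs Laplacian on a compact Riemann surface whose metric is the pullback of a conical metric on the sphere by a meromorphic function. We move a critical value along a vector field whose divergence vanishes at that value. A crude bound on the heat kernel then suffices near the conical point, and the variation of the determinant reduces to one residue. The same bound shows that the determinant is well defined. The proof uses no asymptotic expansions at conical points, no model cone, and no gluing or Polyakov formula.

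\section{Introduction}

Explicit formulas for determinants of Laplacians on compact Riemann surfaces are classical for smooth metrics~\cite{OPS,Fay}, and many are known for flat metrics with conical singularities~\cite{KK-DG,HKK,KorKok}. A basic example of a curved conical metric is the pullback of a metric on the sphere by a meromorphic function. Kalvin and Kokotov~\cite{KalKok} evaluated the determinant when the metric on the sphere is round, and Kalvin~\cite{Kalvin} did so for a general conical metric. This paper gives an elementary proof of Kalvin's formula.

A \emph{conical metric with smooth curvature} on a compact Riemann surface $Y$ is a conformal metric that can be written, in a local parameter $x$ centred at any given point, as
\begin{equation}\label{metric}
\sigma|dx|^2,\qquad \sigma=e^{2\varphi}|x|^{2\beta},\qquad -4\partial_x\partial_{\bar x}\varphi=K\sigma,
\end{equation}
with $\beta>-1$, $\varphi$ continuous, and $K\in C^\infty(Y)$. The point is conical if $\beta\neq0$ and regular otherwise. The area of such a metric is finite. (The definition in~\cite{Troyanov,Kalvin} starts from $\varphi,\partial_x\partial_{\bar x}\varphi\in L^1$. Then $e^{2\varphi}$ has all its powers locally integrable~\cite{BM}, so continuity of $\varphi$ follows from the equation.)

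Fix such a metric $\mathsf m=\rho|dz|^2$ on $\CP$. Let $X$ be a compact Riemann surface of genus $g$, and let $f:X\to\CP$ be a meromorphic function of degree $N$ with simple poles and simple critical points $P_1,\dots,P_M$, where $M=2N+2g-2$. Suppose that the critical values $z_k=f(P_k)$ are regular points of $\mathsf m$. Then $f^*\mathsf m$ is again of the form~\eqref{metric}, with $\beta=1$ at each $P_k$. The pairs $(X,f)$ belong to the Hurwitz space $H_{g,N}(1,\dots,1)$, a connected complex manifold with local coordinates $z_1,\dots,z_M$. Kalvin's formula for the Friedrichs Laplacian $\Delta_F$ of $f^*\mathsf m$ reads
\begin{equation}\label{main}
{\Det}'\Delta_F=C\,\det\Im\mathbb B\;|\tau|^2\prod_{k=1}^M\rho(z_k)^{1/8},
\end{equation}
where $\mathbb B$ is the period matrix, $\tau$ is the Bergman tau-function, and $C$ does not depend on $(X,f)$. For example, if $g=0$ and $N=2$, then $\tau=(z_1-z_2)^{1/4}$. For the round metric the right hand side is then a multiple of the square root of the chordal distance between $z_1$ and $z_2$.

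The proof in~\cite{Kalvin} builds on~\cite{HKK,KalKok}. It describes the domain of the adjoint Laplacian by asymptotics at $P_k$, constructs a solution $x^{-1}+\dots+b(\lambda)x+\dots$ of the eigenvalue equation, and expresses the variation of the determinant through $b(0)-b(-\infty)$. Its central step is the evaluation of $b(-\infty)$ by comparison with a flat cone. Existence of the determinant is taken from the Br\"uning--Seeley expansion~\cite{BS}. Liou~\cite{Liou} has recently developed a matrix version of this method for the round metric and arbitrary ramification. One can also pass from the round metric to other metrics by the singular Polyakov formula of~\cite{KalvinPA}. That formula assumes dilation analyticity at the conical points, and it rests on gluing formulas and on the determinant of a flat cone. See~\cite{EL} for a related computation in which the partition function is defined by a renormalized anomaly.

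As in~\cite{HKK,KalKok,Kalvin}, we move $z_k$ by a diffeomorphism supported in a small disk. In those papers it is a translation near $z_k$. We use instead the vector field
\[
\bigl(1-\partial_z\ln\rho(z_k)\,(z-z_k)\bigr)\partial_z ,
\]
whose divergence with respect to $\mathsf m$ vanishes at $z_k$. With this choice the conical point contributes nothing as $t\to0$ to the variation of the heat trace. What remains is the residue of the vector field paired with the Schiffer projective connection, and the exponent $1/8$ comes from the Schwarzian derivative of $\sqrt{z-z_k}$. Dilation fields play the same role in the proof that the determinant exists.

To our knowledge this choice of vector fields is new. The other ingredients are not. The residue computation is a rigorous form of the stress tensor method of conformal field theory~\cite{DFMS,Knizhnik}; see~\cite{Jia} for its relation to $\tau$. Lemma~\ref{local} is Kac's principle of not feeling the boundary~\cite{Kac}, and Lemma~\ref{rellich} is an identity of Rellich type~\cite{Rellich}. The passage from the Schiffer connection to $\det\Im\mathbb B\,|\tau|^2$ is the one used in~\cite{KK-DG,HKK,KalKok}. Apart from standard facts about elliptic and parabolic equations and Riemann surfaces, we use only the definition of $\tau$ and Rauch's formula, both stated in~\eqref{tau}.

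Section~\ref{s2} contains the two preliminary lemmas just mentioned. In Section~\ref{s3} we bound the heat kernel near a conical point, and in Section~\ref{s4} we differentiate the heat trace with respect to $z_k$. In Section~\ref{s5} we define the determinant and prove~\eqref{main}.

\section{Preliminaries}\label{s2}

Let $Y$ be a compact connected Riemann surface with a metric~\eqref{metric}. The metric is smooth on the set $Y'$ of regular points. We write $d^2x$ for Lebesgue measure, $dA=\sigma\,d^2x$, and $\Delta=-4\sigma^{-1}\partial_x\partial_{\bar x}$.

Locally $\sigma\in L^\kappa$ for some $\kappa>1$, so the ordinary Sobolev space $H^{1/\kappa}(Y)$ embeds in $L^2(dA)$. The Dirichlet integral is conformally invariant and points have zero capacity. Hence the form domain of the Friedrichs extension $\Delta_F$ is the ordinary space $H^1(Y)$. By the min-max principle the spectrum $0=\lambda_0<\lambda_1\leq\cdots$ is discrete and $\lambda_j\geq cj^{1-1/\kappa}$. Choose real orthonormal eigenfunctions $\Phi_j$ and put
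\[
\theta(t)=\sum_j e^{-t\lambda_j},\qquad p_t(P,Q)=\sum_je^{-t\lambda_j}\Phi_j(P)\Phi_j(Q).
\]
The second series converges in $C^\infty(Y'\times Y')$. The semigroup is Markovian~\cite[Ch.~1]{Davies}, so $p_t\geq0$ and $\int p_t(P,Q)\,dA(Q)=1$. We denote by $x,x'$ the local parameters of $P,Q$. In estimates and in integrals over one point, a kernel or a derivative of it written without arguments is restricted to the diagonal $P=Q$.

\begin{lemma}\label{local}
Let two such surfaces, with heat kernels $p_t$ and $\tilde p_t$, contain the same coordinate disk $B$ with the same smooth metric. Put $q_t=p_t-\tilde p_t$ for $t>0$ and $q_t=0$ for $t\leq0$. Then $q$ is smooth on $\mathbb R\times B\times B$. On compact subsets of $B\times B$ each derivative of $q$ is bounded uniformly in $t$, by a constant that depends on the surfaces only through bounds for $\ln\sigma$ and its derivatives in $B$.
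\end{lemma}

\begin{proof}
As $t\to0+$ both kernels tend to the kernel of the identity operator, as distributions on $B\times B$. Therefore
$(2\partial_t+\Delta_P+\Delta_Q)q=0$
in the sense of distributions on all of $\mathbb R\times B\times B$. Also $\iint_{B\times B}|q_t|\,dA\,dA\leq2\Area(B)$ for every $t$. The claim follows from interior regularity for parabolic equations.
\end{proof}

On a closed smooth surface the heat kernel has, near the diagonal, the expansion
\[
p_t\sim(4\pi t)^{-1}e^{-d^2/4t}(u_0+tu_1+\cdots),\qquad u_0=1+\tfrac1{12}Kd^2+O(d^3),
\]
where $d$ is the distance. It can be differentiated termwise and is uniform over $C^\infty$-bounded families of metrics; see~\cite[Ch.~2]{BGV}. Since $d^2=\sigma|x-x'|^2+O(|x-x'|^3)$, the first derivatives of $d^2$, and also $\partial_x\partial_{x'}d^2$ and $\partial_x\partial_{x'}u_0$, vanish on the diagonal. Thus for $0<t\leq1$
\begin{equation}\label{MP}
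p_t=\frac1{4\pi t}+O(1),\qquad t\partial_tp_t=-\frac1{4\pi t}+O(t),\qquad \partial_x\partial_{x'}p_t=O(1).
\end{equation}
A neighbourhood of a regular point of $Y$ embeds isometrically in a smooth torus. So, by Lemma~\ref{local}, the estimates~\eqref{MP} hold on $Y'$, with constants that depend only on bounds for $\ln\sigma$ and its derivatives in a coordinate disk around the point.

Call a smooth complex vector field $\mathsf v=V\partial_x$ on $Y'$ \emph{admissible} if it is holomorphic in a punctured neighbourhood of each conical point and $\dv\mathsf v=\sigma^{-1}(\sigma V)_x$ is bounded. For such a field put
\[
R_j(\mathsf v)=\int_Y\Bigl(4V_{\bar x}(\partial_x\Phi_j)^2+\lambda_j(\sigma V)_x\Phi_j^2\Bigr)d^2x .
\]
The integrand does not depend on the local parameter, and the integral of its absolute value is at most $C\lambda_j$. We may therefore sum:
\begin{equation}\label{J}
J(t;\mathsf v):=\sum_je^{-t\lambda_j}R_j(\mathsf v)=\int_Y\Bigl(4V_{\bar x}\,\partial_x\partial_{x'}p_t-(\sigma V)_x\,\partial_tp_t\Bigr)d^2x .
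\end{equation}

\begin{lemma}\label{rellich}
If $\mathsf v$ is admissible and $V=O(|x|)$ at each conical point, then $J(t;\mathsf v)=0$.
\end{lemma}

\begin{proof}
Since $-4\partial_x\partial_{\bar x}\Phi_j=\lambda_j\sigma\Phi_j$, the integrand of $R_j$ equals
\[
\partial_{\bar x}\bigl(4V(\partial_x\Phi_j)^2\bigr)+\partial_x\bigl(\lambda_j\sigma V\Phi_j^2\bigr).
\]
Remove the disks $|x|<\delta$ around the conical points and apply Stokes' theorem. Each boundary term is at most $C\delta\int_{|x|=\delta}(|\partial_x\Phi_j|^2+\sigma\Phi_j^2)|dx|$. As $|\partial_x\Phi_j|^2+\sigma\Phi_j^2$ is integrable, these terms tend to zero along some sequence $\delta\to0$. Hence $R_j(\mathsf v)=0$.
\end{proof}

\section{A bound for the heat kernel near a conical point}\label{s3}

Near a conical point of $Y$ put $r=|x|^{\beta+1}$. This is comparable to the distance from the point, and $dA\leq Cr\,dr\,d\arg x$.

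\begin{lemma}\label{bound}
{\rm (i)} At each conical point $x\partial_x\varphi=O(r^\alpha)$ for some $\alpha\in(0,1]$.

{\rm (ii)} Let $h$ be a bounded function on $Y$ which is $O(r^\epsilon)$ at each conical point, where $0<\epsilon\leq1$. Then
\[
\int_Y|h|\,\Bigl|t\partial_tp_t+\frac1{4\pi t}\Bigr|\,dA\leq Ct^{\epsilon/2},\qquad 0<t\leq1 .
\]
\end{lemma}

\begin{proof}
By~\eqref{metric} we have $\partial_x\partial_{\bar x}\varphi\in L^\kappa$. So $\varphi$ is H\"older continuous, and $\varphi-\varphi(0)=O(r^\alpha)$ for some $\alpha\in(0,1]$. Fix a small $x_0\neq0$, let $r=|x_0|^{\beta+1}$, and substitute $x=x_0(1+y/2)$, $|y|<1$. The metric and the equation for $\varphi$ become
\[
r^2\hat\sigma|dy|^2,\qquad \hat\sigma=\tfrac14|1+y/2|^{2\beta}e^{2\varphi},\qquad -4\partial_y\partial_{\bar y}\varphi=r^2K\hat\sigma .
\]
By repeated interior elliptic estimates, every $y$-derivative of $\varphi-\varphi(0)$ is $O(r^\alpha)$ in $|y|\leq1/2$. This proves (i). It also shows that $\ln\hat\sigma$ and its derivatives are bounded there uniformly in $x_0$.

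Multiplying the metric by $r^{-2}$ replaces $p_t$ by $r^2p_{r^2t}$. Apply~\eqref{MP} to the rescaled metric at $y=0$. This gives, at the point $x_0$,
\[
p_{r^2/2}\leq Cr^{-2},\qquad \Bigl|t\partial_tp_t+\frac1{4\pi t}\Bigr|\leq Ctr^{-4}\quad\text{for }t\leq r^2 .
\]
For $t\geq r^2$ we have $1/t\leq r^{-2}$ and
\[
|t\partial_tp_t|=\sum_jt\lambda_je^{-t\lambda_j}\Phi_j^2\leq p_{t/2}\leq p_{r^2/2}\leq Cr^{-2}.
\]
So a neighbourhood of the conical point contributes to the integral in (ii) at most
\[
C\int_0^{\sqrt t}r^{\epsilon-1}dr+Ct\int_{\sqrt t}^\infty r^{\epsilon-3}dr=O(t^{\epsilon/2}).
\]
The rest of $Y$ contributes $O(t)$ by~\eqref{MP}.
\end{proof}

The proof shows that the constant in (ii) depends on the metric only through bounds for $\varphi$, $K$, and the derivatives of $K$ near the support of $h$.

\section{Variation of the heat trace under motion of a critical value}\label{s4}

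From now on $\theta$ and $p_t$ refer to $(X,f^*\mathsf m)$, and $\tilde p_t$ is the heat kernel of $(\CP,\mathsf m)$. Let $D$ be a small disk centred at $z_k$ whose closure contains no conical point of $\mathsf m$. Let $U$ be the component of $f^{-1}(D)$ containing $P_k$. On $U$ we have $f=z_k+x^2$, where $x$ is the \emph{distinguished} local parameter. On $U\setminus\{P_k\}$ we also use $z=f$ as a local parameter.

Take $\chi\in C_c^\infty(D)$ equal to $1$ near $z_k$, and put
\begin{equation}\label{V}
V(z)=\chi(z)\bigl(1-\gamma(z-z_k)\bigr),\qquad \gamma=\partial_z\ln\rho(z_k).
\end{equation}
The field $V\partial_z$ on $\CP$ lifts to $U$. Extended by zero, the lift is an admissible field $\mathsf v$ on $X$. The smooth function $\rho^{-1}(\rho V)_z=V_z+V\partial_z\ln\rho$ vanishes at $z_k$, and $r=|z-z_k|$ near $P_k$. Hence
\begin{equation}\label{div}
\dv\mathsf v=O(r)\quad\text{at }P_k .
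\end{equation}
Finally, set $q_t(P,Q)=p_t(P,Q)-\tilde p_t(f(P),f(Q))$. Lemma~\ref{local} applies to $q_t$ on every sufficiently small disk in $U\setminus\{P_k\}$.

\begin{lemma}\label{variation}
The heat trace is a real-differentiable function of $z_k$, and
\begin{equation}\label{dtheta}
\partial_{z_k}\theta(t)=\int_U t\Bigl(4V_{\bar z}\,\partial_z\partial_{z'}q_t-(\rho V)_z\,\partial_tq_t\Bigr)d^2z .
\end{equation}
For each of the two terms, the integral of its absolute value is $O(t^{1/2})$ for $t\leq1$ and $O(e^{-ct})$ for $t\geq1$, with some $c>0$. These bounds are locally uniform in $z_k$.
\end{lemma}

\begin{proof}
For small $w\in\mathbb C$ the map $\phi_w(z)=z+wV(z)$ is a diffeomorphism of $D$. It is the identity near $\partial D$ and is complex affine near $z_k$. Put $f_w=\phi_w\circ f$ on $U$ and $f_w=f$ elsewhere. With the complex structure that makes it holomorphic, $f_w$ is the point of the Hurwitz space obtained by replacing $z_k$ with $z_k+w$.

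Let $\mathcal E_w(u)$ and $\mathcal N_w(u)$ be the Dirichlet integral and the squared $L^2$-norm of a real function $u\in H^1(X)$ in the metric $f_w^*\mathsf m$. Their integrands do not depend on $w$ outside $U$. On $U$ they are
\[
4\,\frac{(1+|\nu|^2)|u_z|^2-2\Re(\nu u_z^2)}{1-|\nu|^2}\,d^2z
\quad\text{and}\quad
u^2\rho(\phi_w)\bigl(|\partial_z\phi_w|^2-|\partial_{\bar z}\phi_w|^2\bigr)d^2z ,
\]
where $\nu=\partial_{\bar z}\phi_w/\partial_z\phi_w=wV_{\bar z}+O(|w|^2)$. So both forms depend smoothly on $w$ as bounded forms on $H^1(X)$, each changes by a factor $1+O(|w|)$, and at $w=0$
\[
\partial_w\mathcal E_w(u)=-4\int_UV_{\bar z}u_z^2\,d^2z,\qquad
\partial_w\mathcal N_w(u)=\int_U(\rho V)_zu^2\,d^2z .
\]
The min-max principle gives $|\lambda_j(w)-\lambda_j|\leq C|w|\lambda_j$. The numbers $(1+\lambda_j(w))^{-1}$ are the eigenvalues of the compact operator $(\mathcal E_w+\mathcal N_w)^{-1}\mathcal N_w$ on $H^1(X)$, which is smooth in $w$. By first order perturbation theory~\cite{Kato}, for each eigenvalue $\lambda$ the sum $\sum_{\lambda_j=\lambda}\lambda_j(w)$ is differentiable at $w=0$, with
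\[
\partial_w\sum_{\lambda_j=\lambda}\lambda_j(w)=\sum_{\lambda_j=\lambda}(\partial_w\mathcal E_w-\lambda\,\partial_w\mathcal N_w)(\Phi_j)=-\sum_{\lambda_j=\lambda}R_j(\mathsf v).
\]
The min-max bound allows us to differentiate $\sum e^{-t\lambda_j(w)}$ group by group. This yields $\partial_{z_k}\theta(t)=tJ(t;\mathsf v)$. On the sphere $J(t;V\partial_z)=0$ by Lemma~\ref{rellich}. Subtracting this identity once for each of the two sheets of $U$, we obtain~\eqref{dtheta} from~\eqref{J}.

Let $t\leq1$. The first term of~\eqref{dtheta} has compact support in $U\setminus\{P_k\}$, so it is $O(t)$ by Lemma~\ref{local}. In the second term we have $(\rho V)_z\,d^2z=\dv\mathsf v\,dA$ and, by~\eqref{MP} on the sphere,
\[
t\partial_tq_t=t\partial_tp_t+\frac1{4\pi t}+O(t).
\]
Thus~\eqref{div} and Lemma~\ref{bound}(ii) with $h=\dv\mathsf v$ give the bound $O(t^{1/2})$. The constants involve only $\chi$ and bounds for $\ln\rho$ and its derivatives in $D$. They are therefore locally uniform when $D$ and $\chi$ are translated with $z_k$.

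For $t\geq1$, each of the two surfaces contributes at most $Ct\sum\lambda_je^{-t\lambda_j}=O(e^{-ct})$. This is locally uniform by the min-max bound.
\end{proof}

\section{Explicit formula for $\Det'\Delta_F$}\label{s5}

We first check that the determinant is defined.

\begin{lemma}\label{exists}
For any metric~\eqref{metric} there are constants $c_{-1}$, $c_0$ and $\alpha>0$ such that $\theta(t)=c_{-1}t^{-1}+c_0+O(t^{\alpha/2})$ as $t\to0+$.
\end{lemma}

\begin{proof}
Take a smooth field $V\partial_x$ on $Y$ equal to $(\beta+1)^{-1}x\partial_x$ near each conical point, and put $h=1-\dv(V\partial_x)$. Near a conical point $h=-2(\beta+1)^{-1}x\partial_x\varphi$, which is $O(r^\alpha)$ by Lemma~\ref{bound}(i). So Lemma~\ref{rellich} applies and gives
\[
t\theta'(t)=\int_Yt\partial_tp_t\,dA=\int_Yh\,t\partial_tp_t\,dA+4t\int_YV_{\bar x}\,\partial_x\partial_{x'}p_t\,d^2x .
\]
The last term is $O(t)$ by~\eqref{MP}. By Lemma~\ref{bound}(ii), the preceding term is $-(4\pi t)^{-1}\int h\,dA+O(t^{\alpha/2})$. Divide by $t$ and integrate.
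\end{proof}

It follows that
\begin{equation}\label{zeta}
\zeta(s)=\sum_{j\geq1}\lambda_j^{-s}=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}(\theta(t)-1)\,dt
\end{equation}
continues meromorphically to $\Re s>-\alpha/2$ and is regular at $s=0$. As usual, $\Det'\Delta_F=e^{-\zeta'(0)}$.

Next we recall the objects on the right of~\eqref{main}. Fix a canonical homology basis $a_\ell,b_\ell$ on $X$. Let $v_\ell$ be the holomorphic differentials with $\int_{a_\ell}v_m=\delta_{\ell m}$, and let $\mathbb B_{\ell m}=\int_{b_\ell}v_m$. The canonical bidifferential $W(P,Q)$ is holomorphic off the diagonal and satisfies
\begin{gather*}
\int_{a_\ell}W(\cdot,Q)=0,\qquad \int_{b_\ell}W(\cdot,Q)=2\pi i\,v_\ell(Q),\\
W=\Bigl(\frac1{(x-x')^2}+\frac16S_B(x)+o(1)\Bigr)dx\,dx'\quad\text{as }x'\to x.
\end{gather*}
Both $\mathbb B$ and $\tau$ are holomorphic functions on the universal cover of the Hurwitz space, and
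\begin{equation}\label{tau}
\partial_{z_k}\ln\tau=-\tfrac1{12}S_B(P_k),\qquad \partial_{z_k}\mathbb B_{\ell m}=\pi i\,v_\ell(P_k)v_m(P_k).
\end{equation}
Here values at $P_k$ are taken in the distinguished parameter. The first equation is the definition of $\tau$, up to a constant factor, and the second is Rauch's formula; see~\cite{KK}. The Schiffer bidifferential and the Schiffer projective connection are
\[
\mathcal S=W-\pi\sum(\Im\mathbb B)^{-1}_{\ell m}v_\ell(P)v_m(Q),\qquad
S=S_B-6\pi\sum(\Im\mathbb B)^{-1}_{\ell m}v_\ell v_m .
\]
Since $\partial_{z_k}\ln\det\Im\mathbb B=\frac1{2i}\Tr\bigl((\Im\mathbb B)^{-1}\partial_{z_k}\mathbb B\bigr)$, the equations~\eqref{tau} give
\begin{equation}\label{schiffer}
\partial_{z_k}\ln\bigl(\det\Im\mathbb B\,|\tau|^2\bigr)=-\tfrac1{12}S(P_k).
\end{equation}

We also need the classical relation (see~\cite{Fay})
\begin{equation}\label{green}
-4\pi\,\partial_x\partial_{x'}G\;dx\,dx'=\mathcal S,\qquad G=\int_0^\infty\Bigl(p_t-\frac1{\Area(X)}\Bigr)dt .
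\end{equation}
Its proof is unaffected by conical points. Indeed, the form domain contains $C^\infty(X)$, so $-4\partial_x\partial_{\bar x}G\,d^2x=\delta_Q-dA/\Area(X)$ on all of $X$. Hence $u=-4\pi\partial_{x'}G(\cdot,Q)$ is harmonic on $X\setminus\{Q\}$ with singular part $(x'-x)^{-1}$, and
\[
du=W(\cdot,Q)+\sum(c_\ell v_\ell+c'_\ell\bar v_\ell).
\]
The $a$-periods of $du$ vanish, so $c'=-c$. The $b$-periods vanish, so $c=-\pi(\Im\mathbb B)^{-1}v(Q)$. This is~\eqref{green}. For the Green function $\tilde G$ of $(\CP,\mathsf m)$ the same relation reads $-4\pi\partial_z\partial_{z'}\tilde G=(z-z')^{-2}$.

\begin{theorem}[Kalvin~\cite{Kalvin}]
Let $\mathsf m=\rho|dz|^2$ be a conical metric on $\CP$ with smooth curvature and finite area. There is a constant $C$ with the following property. For every $(X,f)\in H_{g,N}(1,\dots,1)$ whose critical values $z_1,\dots,z_M$ are not conical points of $\mathsf m$, the Friedrichs Laplacian of $f^*\mathsf m$ satisfies
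\[
{\Det}'\Delta_F=C\,\det\Im\mathbb B\;|\tau|^2\prod_{k=1}^M\rho(z_k)^{1/8}.
\]
For $g=0$ the factor $\det\Im\mathbb B$ is $1$.
\end{theorem}

\begin{proof}
Let $\theta_w$ be the heat trace after $z_k$ is replaced by $z_k+w$. By Lemma~\ref{variation} and the mean value theorem, $|\theta_w-\theta_0|\leq C|w|\,t^{1/2}e^{-ct}$ for all $t>0$. By~\eqref{zeta}, the increment of $\ln\Det'\Delta_F$ is therefore $-\int_0^\infty(\theta_w-\theta_0)\,dt/t$, and we may differentiate under the integral sign. The bounds of Lemma~\ref{variation} also justify a change in the order of integration:
\[
\partial_{z_k}\ln{\Det}'\Delta_F=-4\int_UV_{\bar z}\int_0^\infty\partial_z\partial_{z'}q_t\,dt\,d^2z+\int_U(\rho V)_z\int_0^\infty\partial_tq_t\,dt\,d^2z .
\]

As $t\to0$ we have $q_t\to0$ by Lemma~\ref{local}. As $t\to\infty$ the kernel $q_t$ tends exponentially fast to the constant $q_\infty=\Area(X)^{-1}-\Area(\CP)^{-1}$. So the second term is $2q_\infty\int_D(\rho V)_z\,d^2z=0$.

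Near the diagonal of $U\setminus\{P_k\}$ the integral $\int_0^\infty(q_t-q_\infty)\,dt$ converges with all derivatives and equals $G-\tilde G$. By~\eqref{green}, the inner integral in the first term is $-S(z)/24\pi$, where $S(z)$ is the Schiffer connection in the parameter $z$. Thus
\[
\partial_{z_k}\ln{\Det}'\Delta_F=\frac1{6\pi}\int_UV_{\bar z}\,S(z)\,d^2z .
\]
Write $S_k(x)$ for the Schiffer connection in the distinguished parameter $x=\sqrt{z-z_k}$. It is holomorphic in $U$, and $S(z)=S_k(x)(dx/dz)^2+\{x,z\}$. The Schwarzian derivative is $\{x,z\}=\frac38(z-z_k)^{-2}$. So the sum of $S(z)$ over the two sheets is the meromorphic function
\[
T(z)=\frac{S_k(x)+S_k(-x)}{4(z-z_k)}+\frac3{4(z-z_k)^2},\qquad z\in D .
\]
Stokes' theorem and~\eqref{V} now give
\[
\partial_{z_k}\ln{\Det}'\Delta_F=\frac1{6\pi}\int_DV_{\bar z}\,T\,d^2z=-\frac16\Res_{z_k}(VT)=-\frac1{12}S(P_k)+\frac18\,\partial_z\ln\rho(z_k).
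\]

Comparing with~\eqref{schiffer}, we see that the real function
\[
\ln{\Det}'\Delta_F-\ln\bigl(\det\Im\mathbb B\,|\tau|^2\bigr)-\frac18\sum_{k=1}^M\ln\rho(z_k)
\]
has zero derivative in each $z_k$, and so is locally constant. The points at which some $z_k$ is a conical point of $\mathsf m$ form a complex hypersurface, and its removal does not disconnect the Hurwitz space or its universal cover. Hence the function is constant.
\end{proof}

\end{document}
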